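\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GaL}{\Gamma L}
\DeclareMathOperator{\AGaL}{A\Gamma L}

\begin{document}

\title[Solvability of the $3$-closure]{An elementary proof that $3$-closure
preserves solvability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
O'Brien, Ponomarenko, Vasil'ev and Vdovin proved that a finite permutation
group is solvable whenever it has the same orbits on ordered triples as a
solvable group. Their proof depends on classification results for solvable
linear groups and on extensive computation. We give a short inductive proof
which uses only textbook results and needs no computer.
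\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a permutation group on a finite set $\Omega$. For $m\ge1$, the
permutations of $\Omega$ that leave invariant every orbit of $G$ on $\Omega^m$
form a group $G^{(m)}$, the \emph{$m$-closure} of $G$. These groups were
introduced by Wielandt~\cite{W69}, and they satisfy
\begin{equation}\label{chain}
G^{(1)}\ge G^{(2)}\ge G^{(3)}\ge\cdots\ge G.
\end{equation}

Solvability can be lost in the first two terms: the affine group of the line
over $\GF(5)$ is $2$-transitive, so its $2$-closure is $\sym(5)$. O'Brien,
Ponomarenko, Vasil'ev and Vdovin~\cite{OPVV} showed that it is never lost in
the third. Their theorem underlies a polynomial-time algorithm for the
$3$-closure of a solvable group~\cite{PV}. An analogue for $m\ge4$ and wider
classes of groups appears in~\cite{PSV}.

The proof in~\cite{OPVV}, the only one we know of, reduces to an affine group
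whose point stabilizer is a primitive linear group. It then invokes a series of
papers on regular orbits of solvable linear groups, ending with~\cite{YVV}.
This leaves $102$ sets of parameters, which are settled using \textsf{GAP},
\textsc{Magma}, and Huppert's classification of the solvable $2$-transitive
groups. Our purpose is to prove the theorem without any of these tools, and
without the classification of finite simple groups.

\begin{theorem}\label{main}
If $G$ is a solvable permutation group on a finite set, then $G^{(3)}$ is
solvable.
\end{theorem}

We obtain Theorem~\ref{main} by combining Theorems~\ref{reduction},
\ref{normal}, \ref{odd}, and~\ref{even}. In view of~\eqref{chain}, it extends
to all higher closures.

\begin{corollary}
If $G$ is solvable and $m\ge3$, then $G^{(m)}$ is solvable.
\end{corollary}

The paper is organized as follows. Section~\ref{s:prelim} lists the classical
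facts that we quote and proves two lemmas on affine groups. In
Section~\ref{s:red} we pass from a minimal counterexample to semilinear groups
$H\le Y$ having the same orbits on pairs of vectors, where $H$ is solvable and
$Y$ is not. This reduction follows the plan of~\cite{OPVV}, which builds
on~\cite{KK,EP}, but requires no formulas for closures of wreath products.

At this point we depart from~\cite{OPVV}: we continue the induction rather than
look for a regular orbit of $H$. In Section~\ref{s:normal} we find a normal
subgroup $F$ of $H$ whose central quotient is a symplectic space $W$ over a
prime field $\GF(r)$, and show that $Y$ also normalizes $F$. In
Section~\ref{s:end} we transfer the equality of orbits on pairs to a smaller
space. For odd $r$, this is the fixed space of an involution. For $r=2$, it is
$W$ itself, except in one case where the group induced on $W$ by $H$ has index
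at most $4$ in that induced by $Y$.

Several ingredients have precedents. Theorem~\ref{normal} is close to the work
of Xu, Giudici, Li and Praeger~\cite{XGLP}, who use invariant binary relations
to recognize normalizers of absolutely irreducible groups of symplectic type.
Halasi and Podoski~\cite{HP} build bases for linear groups of symplectic type
from vectors with few nonzero coordinates in a monomial basis, and we use
similar vectors for $r=2$. For odd $r$, our involution is the familiar operator
corresponding to $-1$ in the Weil representation~\cite{Ge}, and we apply to it
the classical Sylow argument of Jordan and Witt on fixed points;
see~\cite[\S\S3,\,9]{W64}. None of these results is assumed in the proof.

\section{Closures and affine groups}\label{s:prelim}

All groups are finite and act on the right. Subscripts denote stabilizers,
which are setwise for subsets. If $X$ acts on $\Delta$, then $X^\Delta$ is the
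induced permutation group. A subgroup $G\le X$ is \emph{$m$-equivalent to $X$
on $\Delta$} if the two groups have the same orbits on $\Delta^m$. This means
that, on any $m$ or fewer given points, each element of $X$ agrees with some
element of $G$. In that case $X$ preserves every $G$-invariant relation of
arity at most $m$.

Besides basic group theory and linear algebra, including the theorems of Sylow
and Clifford, we use the following facts.

\begin{enumerate}
\item[(F1)] A primitive solvable permutation group has the form $V\rtimes H$,
acting naturally on a vector space $V$ over a prime field, where $H\le\GL(V)$
is irreducible \cite[Chap.~1]{Su}.

\item[(F2)] Let $|\Delta|\ge2$, and join two elements of $\Delta^n$ if they
differ in exactly one coordinate. The automorphism group of this \emph{Hamming
graph} is $\sym(\Delta)\wr\sym(n)$ \cite[Theorem~9.2.1]{BCN}.

\item[(F3)] If $d\ge2$ and $q\ge3$, then every permutation of $\GF(q)^d$ that
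preserves collinearity of triples belongs to $\AGaL(d,q)$. This is the
fundamental theorem of affine geometry \cite[\S2.6]{Be}.

\item[(F4)] For a prime $r$, an $r$-group with a unique subgroup of order $r$
is cyclic or generalized quaternion \cite[Theorem~5.4.10]{Go}. If its class is
at most $2$, then it is therefore cyclic or $Q_8$.
\end{enumerate}

The next two lemmas are known; compare \cite[Section~2]{PSV} and
\cite[Proposition~3.1.1]{XGLP}, respectively. Both have short direct proofs.

\begin{lemma}\label{affine}
Let $H\le Y\le\aut(D)$, where $D$ is an abelian group. If $H$ and $Y$ are
$2$-equivalent on $D$, then $Y\le(D\rtimes H)^{(3)}$.
\end{lemma}

\begin{proof}
Given $y\in Y$ and $u,v,w\in D$, choose $h\in H$ agreeing with $y$ on $v-u$ and
$w-u$. The map $x\mapsto(x-u)h+uy$ lies in $D\rtimes H$ and agrees with $y$ on
$u,v,w$.
\end{proof}

\begin{lemma}\label{line}
The group $\AGaL(1,q)$ coincides with its $3$-closure.
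\end{lemma}

\begin{proof}
Let $q=p^e$ with $p$ prime, let $\theta$ generate $\GF(q)^\times$, and let $x$
lie in the $3$-closure. After multiplying by an element of $\AGaL(1,q)$, we may
assume that $x$ fixes $0,1,\theta$. Suppose that $x$ fixes $\alpha\ne0$ and
$\alpha\theta$. The triples $(0,\alpha,\alpha\theta^2)$ and
$(0,\alpha\theta,\alpha\theta^2)$ show that
\[
(\alpha\theta^2)^x=\alpha\theta^{2p^i}=\alpha\theta^{1+p^j}
\qquad\text{for some }0\le i,j<e.
\]
The two exponents are congruent modulo $q-1$ and lie between $2$ and $q$, so
$2p^i=1+p^j$. Reduction modulo $p$ shows that one of $i,j$ is zero, and then so
is the other. Thus $x$ fixes $\alpha\theta^2$. By induction $x$ fixes every
power of $\theta$, and $x=1$.
\end{proof}

\section{Reducing solvable groups to semilinear groups}\label{s:red}

For the rest of the paper, suppose that Theorem~\ref{main} is false. Choose a
counterexample $G\le\sym(\Omega)$ of least degree and, subject to this, of
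largest order. Put $X=G^{(3)}$. A solvable overgroup of $G$ is again a
counterexample, so $G$ is a maximal solvable subgroup of $\sym(\Omega)$. The
minimality of the degree and Lemma~\ref{affine} give the following form of the
inductive hypothesis.

\begin{lemma}\label{ind}
Let a group $R$ act on a set $\Delta$ with $|\Delta|<|\Omega|$, and let
$S\le R$ be solvable. Then $R^\Delta$ is solvable in each of the following
cases:
\begin{enumerate}
\item[(i)] $S$ and $R$ are $3$-equivalent on $\Delta$;
\item[(ii)] $\Delta$ is an abelian group, $R$ acts by automorphisms, and $S$
and $R$ are $2$-equivalent on $\Delta$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{reduction}
The set $\Omega$ can be identified with $V=\GF(q)^d$, where $d\ge2$ and
$q\ge3$, so that
\[
G=V\rtimes H,\qquad X=V\rtimes Y,\qquad H\le Y\le\GaL(d,q),
\]
and the group $Z$ of all nonzero scalars is a maximal abelian normal subgroup
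of $H$. The groups $H$ and $Y$ are $2$-equivalent on $V$, and $Y$ is not
solvable.
\end{theorem}

\begin{proof}
We first exclude two cases.\medskip

\textbf{Case 1:} $G$ is intransitive or imprimitive. As $G\ne1$, it preserves a
partition $\mathcal B$ of $\Omega$ with $1<|\mathcal B|<|\Omega|$. Then $X$
preserves $\mathcal B$ and is $3$-equivalent to $G$ on it. Let
$B\in\mathcal B$. An element of $G$ that takes a point of $B$ into $B$
stabilizes $B$, so $G_B$ and $X_B$ are $3$-equivalent on $B$. By
Lemma~\ref{ind}(i), the group $X^{\mathcal B}$ and all the groups $(X_B)^B$ are
solvable. The kernel of $X$ on $\mathcal B$ embeds in the direct product of the
latter groups. Hence $X$ is solvable, a contradiction.\medskip

By (F1), we now have $\Omega=V$ and $G=V\rtimes H$, where $H$ is an irreducible
linear group over a prime field $\GF(p)$. Triples containing $0$ show that $H$
and $Y:=X_0$ are $2$-equivalent on $V$. Also $X=VY$.\medskip

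\textbf{Case 2:} $H$ permutes the nonzero summands of a decomposition
$V=V_1\oplus\dots\oplus V_n$ with $n\ge2$. By irreducibility the summands have
equal size. The corresponding Hamming graph is preserved by $G$, and hence by
$X$. By (F2), $X$ acts on $I=\{1,\dots,n\}$, and the kernel $N$ of this action
contains $V$ and acts coordinatewise.

An element of $Y$ moves the supports of vectors according to its action on $I$.
Its effect on distinct $i,j,l\in I$ is therefore determined by its effect on
two vectors with supports $\{i,j\}$ and $\{j,l\}$. For one or two indices, use
supports of size one. Thus $H$ and $Y$ are $3$-equivalent on $I$, and
$X^I=Y^I$ is solvable by Lemma~\ref{ind}(i).

An element of $G$ maps $V_i$ to a coset of some $V_j$. If it takes two distinct
vectors of $V_i$ into $V_i$, then it must stabilize $V_i$. Hence $G_{V_i}$ and
$X_{V_i}$ are $3$-equivalent on $V_i$, and $(X_{V_i})^{V_i}$ is solvable. This
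group contains the translations of $V_i$ and the restriction of $N_0$ to $V_i$,
so it contains the projection of $N=VN_0$ to the $i$th coordinate. Thus $N$ is
solvable, and so is $X$, a contradiction.\medskip

Now let $Z$ be a maximal abelian normal subgroup of $H$. Since Case~2 is
excluded, Clifford's theorem shows that $V$ is a homogeneous $Z$-module. The
$\GF(p)$-span of $Z$ is therefore a field $\GF(q)$, normalized by $H$. The
maximality of $G$ gives $\GF(q)^\times\le H$, whence $Z=\GF(q)^\times$. So
$H\le\GaL(d,q)$, where $|V|=q^d$, and $d\ge2$ by Lemma~\ref{line}. In
particular, the irreducible solvable group $H$ is nontrivial, so $Z\ne1$ and
$q\ge3$. Collinearity over $\GF(q)$ is a $G$-invariant ternary relation. By
(F3), $X\le\AGaL(d,q)$. Thus $X=V\rtimes Y$, and $Y$ is not solvable.
\end{proof}

\section{Semilinear groups: a common normal subgroup}\label{s:normal}

We keep the notation of Theorem~\ref{reduction}, and let $p$ be the
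characteristic of $\GF(q)$. Unless otherwise stated, linearity and dimension
refer to $\GF(q)$. Put $K=Y\cap\GL(V)$ and $A=H\cap K$. Since $Y/K$ is cyclic,
$K$ is not solvable.

Let $M\trianglelefteq H$, $x\in M$, $y\in Y$, and $v\in V$. If $h\in H$ agrees
with $y$ on $v$ and $vx$, then $vxy=vxh=vyx^h$. Therefore
\begin{equation}\label{orbits}
Y\text{ permutes the orbits on }V\text{ of every normal subgroup of }H.
\end{equation}

Let $\mathcal F$ be the set of subgroups $F$ with $Z<F\le A$ for which $F/Z$ is
a minimal normal subgroup of $H/Z$. If $F\in\mathcal F$, then $F/Z$ is
elementary abelian, and the center of $F$ is $Z$ by the maximality of $Z$.

\begin{lemma}\label{large}
Some $F\in\mathcal F$ satisfies $|F/Z|>4$.
\end{lemma}

\begin{proof}
Suppose not. For $F\in\mathcal F$, consider the $H$-invariant series
\[
C_A(F)\le C_A(F/Z)\le A.
\]
The lower factor embeds in $\Hom(F/Z,Z)$, which has order at most $4$, and the
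upper factor embeds in $\sym(3)$. The elements of $A$ centralizing every member
of $\mathcal F$ form a normal subgroup of $H$. It contains $Z$ but no member of
$\mathcal F$, and so equals $Z$. It follows that there is a series
\[
Z=M_0\le M_1\le\dots\le M_s=A
\]
of normal subgroups of $H$ with $|M_i:M_{i-1}|\le4$.

Let $K_i$ be the kernel of the action of $K$ on the set of $M_i$-orbits given
by~\eqref{orbits}. An $M_i$-orbit is a union of at most four $M_{i-1}$-orbits,
so $K_i/K_{i-1}$ embeds in a direct power of $\sym(4)$. A linear map fixing
every $1$-dimensional subspace is scalar, so $K_0=Z$. Finally, let $k\in K$ and
$0\ne v\in V$. An element of $H$ agreeing with $k$ on $v$ and $\theta v$, where
$\theta$ generates $Z$, is linear. Hence $vk\in vA$, and $K_s=K$. Thus $K$ is
solvable, a contradiction.
\end{proof}

Fix $F$ as in Lemma~\ref{large}, and put
\[
W=F/Z,\qquad C=C_{\GL(V)}(F).
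\]
Then $W$ is a vector space over a prime field $\GF(r)$, on which $H$ acts
irreducibly. Commutation induces a nondegenerate alternating form on $W$ with
values in a subgroup $\langle\zeta\rangle\le Z$ of order $r$. In particular,
$r$ divides $q-1$. Choose $L\le F$ maximal subject to $L\cap Z=1$. It embeds in
$W$, as does the stabilizer $F_v$ of any nonzero vector~$v$.

\begin{lemma}\label{basic}
With this notation,
\begin{enumerate}
\item[(i)] $|W|<|V|$;
\item[(ii)] an element of $\GL(V)$ normalizing $F$ and centralizing $W$ lies in
$FC$;
\item[(iii)] $L\ne1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By nondegeneracy, the maps $x\mapsto[x,f]$, where $f$ runs over a transversal
for $Z$ in $F$, are pairwise distinct and exhaust $\Hom(W,Z)$.

(i) The elements of the transversal are common eigenvectors, with distinct
characters, for the conjugation action of $F$ on the space of $d\times d$
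matrices. They are therefore linearly independent, and
$|W|\le d^2<3^d\le|V|$.

(ii) If $g$ is such an element, then $x\mapsto[x,g]$ belongs to $\Hom(W,Z)$.
Hence $g$ acts on $F$ as some $f\in F$ does.

(iii) The Sylow $r$-subgroup of the nilpotent group $F$ has central quotient
$W$, so it is neither cyclic nor $Q_8$. By (F4), it has a subgroup of order $r$
not contained in the cyclic group $Z$.
\end{proof}

Put $L^*=\Hom(L,\GF(r))$, written additively. Diagonalizing $L$, we obtain
\[
V=\bigoplus_{\chi\in L^*}V_\chi,\qquad
V_\chi=\{v\in V:\ va=\zeta^{\chi(a)}v\text{ for all }a\in L\}.
\]
The \emph{support} of a vector is the set of $\chi$ for which its component in
$V_\chi$ is nonzero. Define a homomorphism $\tau\colon F\to L^*$ by
$[f,a]=\zeta^{\tau(f)(a)}$. It is surjective by nondegeneracy, and
\begin{equation}\label{translate}
V_\chi f=V_{\chi+\tau(f)}.
\end{equation}
Thus all the $V_\chi$ have the same dimension, and the fixed space $U:=V_0$ of
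$L$ is a nonzero proper subspace of $V$. By the maximality of $L$,
\begin{equation}\label{stab}
F_u=L\qquad\text{for all nonzero }u\in U.
\end{equation}

\begin{theorem}\label{normal}
The subgroup $F$ is normal in $Y$.
\end{theorem}

\begin{proof}
Fix a nonzero $u\in U$. It suffices to prove that $Y_u$ normalizes $L$. Indeed,
$Y=Y_uH$, so $L$ then has the same conjugates under $Y$ as under $H$; by
irreducibility, these conjugates and $Z$ generate $F$.

Let $y\in Y_u$. On any given vector, $y$ agrees with an element of $H_u$.
By~\eqref{stab}, $H_u$ normalizes $L$ and so permutes the $V_\chi$. Hence $y$
preserves their union. Since $y$ is additive and the sum of the $V_\chi$ is
direct, $V_\chi y=V_{\pi(\chi)}$ for a permutation $\pi$ of $L^*$ with
$\pi(0)=0$.

We claim that $\pi$ is additive. Let $\chi,\delta\in L^*$ with $\delta\ne0$.
Choose $w\in V$ with support $\{0,\delta\}$ and $f\in F$ with $\tau(f)=\chi$.
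By~\eqref{orbits}, $wfy\in wyF$. By~\eqref{translate}, the set
$\{\pi(\chi),\pi(\chi+\delta)\}$ is thus a translate of $\{0,\pi(\delta)\}$, so
\[
\pi(\chi+\delta)-\pi(\chi)=\pm\pi(\delta).
\]
This proves the claim for $r=2$. For odd $r$, the differences
$\pi(\chi+\delta)-\pi(\chi)$ and $\pi(\chi)-\pi(\chi-\delta)$ agree up to sign,
and their sum is nonzero because $\pi$ is injective. Hence they are equal.
Consequently $\pi(\alpha)+\pi(\beta)=2\pi((\alpha+\beta)/2)$ for all
$\alpha,\beta\in L^*$. Comparing this with the same identity for the pair
$(\alpha+\beta,0)$ proves the claim.

Let the field automorphism associated with $y$ take $\zeta$ to $\zeta^c$. For
$a\in L$, the map $a^y$ acts on $V_{\pi(\chi)}$ as the scalar
$\zeta^{c\chi(a)}$. By the claim, $\pi(\chi)\mapsto c\chi(a)$ is a linear
functional on $L^*$, so it is evaluation at some $b\in L$. Thus $a^y=b\in L$.
\end{proof}

\section{Semilinear groups: the inductive step}\label{s:end}

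To reach a contradiction with Theorem~\ref{reduction}, we show that $Y$ is
solvable. Put
\[
E=\begin{cases}
\{x\in F:\ x^r=1\}&\text{if $r$ is odd},\\
\{x\in F:\ x^2=\pm1\}&\text{if $r=2$}.
\end{cases}
\]
The identity $(xy)^r=x^ry^r[y,x]^{r(r-1)/2}$ shows that $E$ is a subgroup. It
is normal in $Y$ and contains $L$, so $F=ZE$ by irreducibility. The maximality
of $L$ implies that
\begin{equation}\label{max}
\text{every element of order $r$ in $C_F(L)$ belongs to $LZ$.}
\end{equation}

\begin{theorem}\label{odd}
If $r$ is odd, then $Y$ is solvable.
\end{theorem}

\begin{proof}
By~\eqref{max} and the equality $F=ZE$, the image of $L$ is a maximal totally
isotropic subspace of $W$. Choose a totally isotropic complement and lift a
basis of it to $E$. The lifts generate an elementary abelian group $T$, which
$\tau$ maps isomorphically onto $L^*$. Thus $F=ZLT$ and
$V=\bigoplus_{t\in T}Ut$. Define a linear involution $z$ by
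\[
(ut)z=ut^{-1}\qquad(u\in U,\ t\in T).
\]
It inverts both $T$ and $L$, so it normalizes $F$ and acts as $-1$ on $W$. Its
fixed space $D$ is spanned by $U$ and the vectors $ut+ut^{-1}$ with $t\ne1$.
Hence $\dim D=\frac12(|T|+1)\dim U$, and
\begin{equation}\label{dim}
\tfrac12\dim V<\dim D<\dim V.
\end{equation}

\noindent\textbf{Claim.} \emph{Let $y\in Y$ and $v,w\in D$, with $v\ne0$. If
$vy,wy\in D$, then some element of $yF$ centralizes $z$ and agrees with $y$ on
$v$ and $w$.}\medskip

The group $C$ consists of the maps $ut\mapsto(ug)t$ with $g\in\GL(U)$. So its
center is $Z$, and it commutes with $z$. By Theorem~\ref{normal}, $y$
normalizes $F$ and $C$. Therefore the linear map $zz^y$ centralizes both $W$
and $C$. By Lemma~\ref{basic}(ii), $zz^y=xc$ with $x\in F$ and $c\in C$. Here
$c$ is central in $C$, so $c\in Z$ and $z^y\in F\langle z\rangle$.

Both $z$ and $z^y$ fix $vy$ and $wy$. The stabilizer of these two vectors in
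$F\langle z\rangle$ is $P\langle z\rangle$, where $P=F_{vy,wy}$ embeds in $W$
and so has odd order. By Sylow's theorem, $z^{yf}=z$ for some $f\in P$. The
element $yf$ satisfies the claim.\medskip

By~\eqref{dim}, $D\cap Dy^{-1}\ne0$ for every $y\in Y$, so the claim gives
$Y=C_Y(z)F$. Next, take $g\in C_Y(z)$ and $v,w\in D$ with $v\ne0$. Some
$h\in H$ agrees with $g$ on $v,w$, and the claim allows us to replace $h$ by an
element of $C_H(z)$. Thus $C_H(z)$ and $C_Y(z)$ are $2$-equivalent on $D$, and
$C_Y(z)^D$ is solvable by Lemma~\ref{ind}(ii).

Finally, let $g\in C_Y(z)$ act trivially on $D$. Then $g$ fixes $U$ pointwise,
so by~\eqref{stab} it normalizes $L$ and permutes the spaces $Ut$. Since it
fixes $ut+ut^{-1}$, it fixes or interchanges $ut$ and $ut^{-1}$. Hence $g^2=1$.
The kernel of $C_Y(z)$ on $D$ is therefore abelian. Thus $C_Y(z)$ is solvable,
and so is $Y=C_Y(z)F$.
\end{proof}

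\begin{theorem}\label{even}
If $r=2$, then $Y$ is solvable.
\end{theorem}

\begin{proof}
By~\eqref{stab}, an element of $H$ taking a nonzero vector of $U$ into $U$
normalizes $L$, and hence stabilizes $U$. So $H_U$ and $Y_U$ are
$2$-equivalent on $U$, and $(Y_U)^U$ is solvable by Lemma~\ref{ind}(ii). The
group $C\cap Y$ stabilizes $U$, and acts faithfully on it
by~\eqref{translate}; it is therefore solvable. By Lemma~\ref{basic}(ii),
$C_K(W)=F(C\cap Y)$ is solvable, and hence so is $C_Y(W)$. It remains to prove
that $Y^W$ is solvable.

Squares and commutators of elements of $E$ equal $\pm1$, so they are fixed by
$Y$. Suppose that $g\in Y$ fixes both $v\ne0$ and $vx$, where $x\in E$. Then
\begin{equation}\label{rigid}
x^g=lx\quad\text{for some $l\in F_v$ commuting with $x$.}
\end{equation}
Indeed, $vx^g=vx$, so $l=x^gx^{-1}$ lies in $F_v$. Now $l^2=1$ and
$(lx)^2=x^2$, whence $lxl=x$.

Let $a_1,\dots,a_n$ be a basis of $L$, and let $e_1,\dots,e_n$ be the dual
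basis of $L^*$. Choose $t_i\in E$ with $\tau(t_i)=e_i$. Thus $t_i$ anticommutes
with $a_i$ and commutes with every other~$a_j$.\medskip

\textbf{Case 1:} $n\ne2$. Take a nonzero $u\in U$ and put
\[
v_1=u+ut_2+\dots+ut_n,
\]
so that $v_1=u$ if $n=1$. As $n\ne2$, no nonzero translation preserves the
support $\{0,e_2,\dots,e_n\}$ of $v_1$. By~\eqref{translate}, an element of
$F_{v_1}$ thus fixes each of $u,ut_2,\dots,ut_n$. It therefore lies in $L$ and
commutes with $t_2,\dots,t_n$. Hence $F_{v_1}=\langle a_1\rangle$.

We show that $H$ and $Y$ are $2$-equivalent on $W$. It suffices to prove that
\begin{equation}\label{fact}
Y=C_Y(\langle x,y\rangle)H\qquad\text{for all $x,y\in E$ with $x\notin Z$.}
\end{equation}
The $H$-conjugates of $a_1$ span $W$, so $x$ anticommutes with $a=a_1^h$ for
some $h\in H$. Put $v=v_1h$; then $F_v=\langle a\rangle$. Replacing $y$ by $xy$
if necessary, we may assume that $y$ commutes with $a$. The two summands of
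\[
w=vx+vy
\]
lie in the eigenspaces of $a$ for $-1$ and $1$, respectively.

Let $g\in Y_{v,w}$. It normalizes $F_v$, so it centralizes $a$ and preserves
both eigenspaces. Hence it fixes $vx$ and $vy$. By~\eqref{rigid}, $x^g=x$ and
$y^g\in\{y,ay\}$. Since $[x,ay]=-[x,y]$, we must have $y^g=y$. Thus $Y_{v,w}$
centralizes $x$ and $y$. But $Y=Y_{v,w}H$ by $2$-equivalence on $V$,
and~\eqref{fact} follows. Now $Y^W$ is solvable by Lemmas~\ref{basic}(i)
and~\ref{ind}(ii).\medskip

\textbf{Case 2:} $n=2$. The images of $a_1,a_2,t_1,t_2$ span a nondegenerate
subspace of $W$. Its orthogonal complement is the image of
\[
Q=C_E(\langle a_1,a_2,t_1,t_2\rangle).
\]
We have $Q\cap LZ\le Z$, so by~\eqref{max} the only involution in $Q$ is $-1$.
By (F4), $Q$ is either $Q_8$ or cyclic of order at most $4$. In both cases its
irreducible modules over $\GF(p)$ have dimension at most $2$. (Here $p$ is odd,
and the group algebra of $Q_8$ is the direct sum of four copies of $\GF(p)$ and
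the algebra of $2\times2$ matrices.) Since $Q$ stabilizes $U$, there are
nonzero $u,u'\in U$, possibly equal, whose $\GF(p)$-span is $Q$-invariant. Put
\[
w=u'+ut_1+ut_2\qquad\text{and}\qquad S=Y_{u,w}.
\]

The group $S$ normalizes $F_u=L$, so it permutes the four spaces $V_\chi$ and
stabilizes $U$. Hence it fixes $u'$ and permutes $\{ut_1,ut_2\}$. In
particular, it fixes $ux$ for every $x\in Q$.

Let $S_1$ be the subgroup of $S$ fixing $ut_1$ and $ut_2$, so $|S:S_1|\le2$. It
stabilizes every $V_\chi$, and hence centralizes $L$. By~\eqref{rigid},
\[
t_1^g\in\{t_1,a_2t_1\}\quad\text{and}\quad t_2^g\in\{t_2,a_1t_2\}
\qquad\text{for all }g\in S_1.
\]
Thus $S_2=C_{S_1}(t_1)$ has index at most $2$ in $S_1$. It also centralizes
$t_2$, because $[t_1,a_1t_2]=-[t_1,t_2]$. Consequently $S_2$ normalizes $Q$,
and~\eqref{rigid} gives $x^gx^{-1}\in Q\cap L=1$ for all $x\in Q$ and
$g\in S_2$. So $S_2$ acts trivially on $W$, and $|S^W|\le4$.

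Since $Y=SH$, the solvable subgroup $H^W$ has index at most $4$ in $Y^W$. The
action of $Y^W$ on its cosets has solvable kernel, and its image embeds in
$\sym(4)$. Hence $Y^W$ is solvable.
\end{proof}

Theorems~\ref{odd} and~\ref{even} contradict the last assertion of
Theorem~\ref{reduction}. This proves Theorem~\ref{main}.

\end{document}
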